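\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bg}{\mathfrak g}
\newcommand{\bh}{\mathfrak h}
\newcommand{\bk}{\mathfrak k}
\newcommand{\bl}{\mathfrak l}
\newcommand{\bp}{\mathfrak p}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bs}{\mathfrak s}
\newcommand{\bt}{\mathfrak t}
\newcommand{\bu}{\mathfrak u}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}}

\title{Branching Laws for the Speh Representation of $SL(4,\bR)$\\ by Counting $K$-Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

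\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of \O rsted and Speh for the restriction of the unitary representation $A_\bq$ of $SL(4,\bR)$ to the symplectic group and to the complex general linear group. By Blattner's formula the two sides of each formula agree on a maximal compact subgroup. An elementary lemma on symmetric tensors shows that unitary modules of the kind occurring here are determined by their restriction to that subgroup. One argument covers both formulas.

\medskip\noindent
{\it Key words:} semisimple Lie groups; branching laws; $K$-types; Speh representations

\noindent
{\it Mathematics Subject Classification:} 22E46; 22E47
\end{abstract}

\section{Introduction}

A proposed branching law for a pair of reductive groups $G\supset H$ can be tested by restricting both sides to a maximal compact subgroup of $H$. Passing this test is in general no proof: the unitary principal series of $SL(2,\bC)$ already come in continuous families with the same $K$-types. For sums of highest weight modules the test is known to be conclusive, see Kobayashi \cite[Section 8.7]{Ko08}. The purpose of this note is to show that it is also conclusive for two branching laws in which the representations are not highest weight modules.

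Let $G=SL(4,\bR)$, and let $\bq=\bl\oplus\bu$ be a $\theta$-stable parabolic subalgebra whose Levi subgroup is $GL_1(2,\bC)=\{g\in GL(2,\bC): |\det g|=1\}$. The module $A_\bq$ is the Speh representation with trivial infinitesimal character. \O rsted and Speh \cite[Theorems 4.3 and 5.2]{OS} found its restrictions to two symmetric subgroups $H_1\cong Sp(2,\bR)$ and $H_1'\cong GL_1(2,\bC)$. In the notation recalled below, they are the multiplicity free sums
\[
A_\bq|_{H_1}=\bigoplus_{n\ge0}A_{\bq\cap\bh_1}(\lambda_{H_1}\otimes\mu_1^{n}),
\qquad
A_\bq|_{H_1'}=\bigoplus_{n_1,n_2\ge0}A_{\bq\cap\bh_1'}(\lambda_{H_1'}\otimes\chi_1^{n_1}\otimes\chi_2^{n_2}).
\]

Several proofs are available. The one in \cite{OS} invokes Kobayashi's criterion for discrete decomposability, compares the complexes defining the modules for $G$ and for $H$, follows explicit cohomology classes, and ends with a count of $K$-types. Since $G$ is locally isomorphic to $SO(3,3)$, the formulas also belong to a family found earlier by Kobayashi \cite[Theorem 3.3]{Ko93}; in \cite{Ko21} he derives that family from analysis on hyperboloids with Jacobi functions. Oshima \cite{Os13,Os15} treats discretely decomposable restrictions of $A_\bq(\lambda)$ in general with $\mathcal D$-modules. The most direct algebraic route we know is to decompose a generalized Verma module under $\bh$ and to carry the result through the derived Zuckerman functor. It goes back to Gross and Wallach \cite{GW} for discrete series, and Kitagawa \cite{Ki} gives it in a form that covers the present case.

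Our proof consists of the count of $K$-types and one elementary lemma. The maximal compact subgroups of $G$, $H_1$ and $H_1'$ share a normal subgroup $SU(2)$, so all our modules are graded by spin. On both sides of the formulas the spins are positive, and the noncompact part of the Lie algebra changes the spin by exactly $\pm1$. We show that a unitary module with these two properties and finite dimensional spin spaces is determined by its $K$-types (Proposition~\ref{prop:rigid}). About cohomological induction we use only irreducibility, unitarity, Blattner's formula and invariance under the Cartan involution. No model of the representations is needed, no derived functor is restricted to a subgroup, and no infinitesimal character is computed. Discrete decomposability comes out as a consequence.

The ingredients have precedents. Proposition~\ref{prop:rigid} is an analogue of the result in \cite{Ko08} mentioned above. Recognizing a module from one $K$-type and the absence of its neighbours is an idea familiar from Vogan and Zuckerman \cite{VZ}, and M\"ollers and Oshima \cite{MO} also identify constituents of restrictions through their $K$-types. The symmetry argument in Lemma~\ref{lem:sym} is the classical one for iterated Cartan products, compare \cite{Ea}. As far as we know, these ideas have not been combined before to prove the two formulas.

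Section~\ref{sec:not} fixes the notation and states the facts we quote. Section~\ref{sec:K} compares the two sides on $K\cap H$, and Section~\ref{sec:rigid} shows that this comparison suffices. The branching laws follow in Section~\ref{sec:main}, at no extra cost for a whole series $A_\bq(\lambda)$.

\section{Notation and general facts}\label{sec:not}

\noindent{\bf 2.1.} Gothic letters denote complex Lie algebras and their subspaces, and $\bN=\{0,1,2,\dots\}$. Let $G=SL(4,\bR)$ and $K=SO(4)$, with Cartan involution $\theta$ and Cartan decomposition $\bg=\bk\oplus\bp$. As in \cite{OS}, put
\[
Q_1=\begin{pmatrix}J&0\\0&-J\end{pmatrix},\qquad
Q_2=\begin{pmatrix}J&0\\0&J\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $H_1$ and $H_1'$ be the fixed groups in $G$ of the involutions $g\mapsto Q_1(g^{-1})^{\rm tr}Q_1^{-1}$ and $g\mapsto Q_1gQ_1^{-1}$. Both are connected, and both meet $K$ in the centralizer $U(2)$ of $Q_1$. The element $iQ_2$ defines the $\theta$-stable parabolic subalgebra $\bq=\bl\oplus\bu$, and $L$ is the centralizer of $Q_2$ in $G$.

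The letter $H$ stands for any one of $G$, $H_1$, $H_1'$. A superscript $H$ denotes intersection with $H$ or $\bh$, as in $K^H$, $L^H$, $\bq^H$, $\bu^H$, $\bp^H$. We write $\bg=\bh\oplus\bs$, where $\bs$ is the $(-1)$-eigenspace of the involution, and $\bs=0$ if $H=G$.

\para{2.2} Identify $\bR^4$ with the quaternions by the basis $1,\qi,\qj,\qk$, and let $l_x$, $r_x$ be left and right multiplication by $x$. Then $Q_2=l_\qi$ and $Q_1=r_\qi$. For imaginary $x$ and $y$, the $l_x$ span an ideal $\bk_1\cong sl(2,\bC)$ of $\bk$, the $r_y$ span a second such ideal $\bk_2$, and the products $l_xr_y$ span $\bp$. Thus $\bk=\bk_1\oplus\bk_2$ and $\bp=\bk_1\otimes\bk_2$. Conjugation by $Q_1$ fixes $l_x$ and $r_\qi$ and changes the sign of $r_\qj$ and $r_\qk$, so
\[
\bk^{H_1}=\bk^{H_1'}=\bk_1\oplus\bC Q_1,\qquad
\bp^{H_1}=\bk_1\otimes(\bC r_\qj\oplus\bC r_\qk),\qquad
\bp^{H_1'}=\bk_1\otimes\bC r_\qi .
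\]
In all three cases $\bk_1$ is an ideal of $\bk^H$, and $\bp^H$ is a sum of copies of its adjoint representation.

Let $T$ be the maximal torus of $K$ with $\bt=\bC Q_1\oplus\bC Q_2$. Let $\alpha_1$ be the root of $\bk_1$ that is positive on $iQ_2$, and fix a positive root $\alpha_2$ of $\bk_2$. These roots are orthogonal; in \cite{OS} they are $e_1+e_2$ and $e_1-e_2$. The line $\bu\cap\bk$ is the root space of $\alpha_1$ and lies in $\bh$. Hence
\begin{equation}\label{eq:split}
\bu\cap\bp=(\bu^H\cap\bp)\oplus(\bu\cap\bs),
\end{equation}
and the weights, each of multiplicity one, are
\[
\begin{array}{c|c|c}
H&\bu^H\cap\bp&\bu\cap\bs\\ \hline
G&\alpha_1,\ \alpha_1\pm\alpha_2&\text{none}\\
H_1&\alpha_1\pm\alpha_2&\alpha_1\\
H_1'&\alpha_1&\alpha_1\pm\alpha_2
\end{array}
\]

For $H\ne G$ we have $L\cap K^H=T$ and $[\bl^H\cap\bp,\bu\cap\bs]\subset\bu\cap\bs\cap\bk=0$. So $L^H$ acts on each weight line of $\bu\cap\bs$ by a unitary character whose differential vanishes on $\bl^H\cap\bp$. For $H_1$ this character is called $\mu_1$. For $H_1'$ the two characters are called $\chi_1$ and $\chi_2$, with weights $\alpha_1+\alpha_2=2e_1$ and $\alpha_1-\alpha_2=2e_2$.

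\para{2.3} We use the same letter for a character and for its weight on $\bt$. Call a unitary character $\nu$ of $L^H$ {\it dominant} if its differential vanishes on $\bl^H\cap\bp$ and $\langle\nu,\beta\rangle\ge0$ for all weights $\beta$ of $\bu^H$. Such a $\nu$ is in the good range. Let $A=A_{\bq^H}(\nu)$, normalized as in \cite{KV,VZ}, and put
\[
\Lambda=\nu+2\rho(\bu^H\cap\bp),
\]
where $2\rho(\cdot)$ is the sum of the weights. We use three standard facts.

\begin{itemize}
\item[(A)] $A$ is an irreducible unitary $(\bh,K^H)$-module \cite[Chapters VIII and IX]{KV}.

\item[(B)] (Blattner's formula, \cite[Section V.5]{KV}.) The $K^H$-type with highest weight $\delta$ occurs in $A$ with multiplicity
\[
\sum_{w}\operatorname{sgn}(w)\,N\bigl(w(\delta+\rho_c)-\rho_c-\Lambda\bigr).
\]
Here $w$ runs over the Weyl group of $K^H$, $\rho_c$ is half the sum of the positive roots of $K^H$, and $N(\beta)$ is the multiplicity of the weight $\beta$ in the symmetric algebra $S(\bu^H\cap\bp)$.

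\item[(C)] There is a linear bijection $\Theta$ of $A$ with $\Theta(Yv)=\theta(Y)\Theta(v)$ for $Y\in\bh$ and $v\in A$.
\end{itemize}

Fact (C) is transport of structure: $A$ is constructed functorially from $(\bh,K^H,\bq^H,\nu)$, and $\theta$ preserves these data.

\section{The restriction of $A_\bq$ to $K\cap H$}\label{sec:K}

\noindent{\bf 3.1.} Let $X$ be an $(\bh,K^H)$-module. For $b\in\frac12\bN$ let $X[b]$ be the $\bk_1$-isotypic component of type $S^{2b}(\bC^2)$, and put $X[b]=0$ for $b<0$. We say that its vectors have {\it spin} $b$. Each $X[b]$ is stable under $K^H$, and a $K^H$-type with highest weight $b\alpha_1+c\alpha_2$ has spin $b$.

\begin{lemma}\label{lem:types}
Let $\nu$ be dominant and $A=A_{\bq^H}(\nu)$. As modules for $L\cap K^H$,
\begin{equation}\label{eq:inv}
A^{\bu\cap\bk}\cong\bC_\Lambda\otimes S(\bu^H\cap\bp).
\end{equation}
The $K^H$-types of $A$ have multiplicity one, and their highest weights are $\Lambda+n\alpha_1+j\alpha_2$, where $n\in\bN$ and
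\[
\begin{array}{ll}
j\in\{n,n-2,n-4,\dots\},\ j\ge0&\text{for }H=G,\\
j\in\{n,n-2,\dots,-n\}&\text{for }H=H_1,\\
j=0&\text{for }H=H_1'.
\end{array}
\]
In particular $A[0]=0$, and each $A[b]$ is finite dimensional.
\end{lemma}

\begin{proof}
The $\alpha_1$-coordinate of $\Lambda$ is positive. If $w\alpha_1=-\alpha_1$, the argument of $N$ in (B) therefore has negative $\alpha_1$-coordinate, and the term vanishes. The remaining $w$ form the Weyl group of $L\cap K^H$. Their alternating sum is the multiplicity of the $(L\cap K^H)$-type with highest weight $\delta$ in $\bC_\Lambda\otimes S(\bu^H\cap\bp)$, which proves \eqref{eq:inv}. The list is read off from the table in {\bf 2.2}. For $H=G$ one uses that $S^n(\bk_2)$ is the sum of the $\bk_2$-modules with highest weights $n\alpha_2,(n-2)\alpha_2,\dots$.
\end{proof}

\noindent{\bf Definition.} An $(\bh,K^H)$-module $X$ is {\it alternating} if $\bp^HX[b]\subset X[b-1]\oplus X[b+1]$ for all $b$.

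\medskip
This property passes to submodules, to direct sums, and to restrictions from $G$ to $H_1$ or $H_1'$.

\begin{lemma}\label{lem:alt}
If $\nu$ is dominant, then $A=A_{\bq^H}(\nu)$ is alternating.
\end{lemma}

\begin{proof}
Let $D\subset A[b]$ be a $K^H$-type. As $\bp^H$ has spin $1$, only the spins $b-1$, $b$, $b+1$ can occur in $\bp^HD$. Suppose that $\bp^HD$ contains a $K^H$-type $D'$ of spin $b$. The highest weights of $D$ and $D'$ differ by a weight of $\bp$, so their $\alpha_2$-coordinates differ by at most $1$. By Lemma~\ref{lem:types} this forces $D'=D$. Now $\Theta$ commutes with $K^H$, so it acts on $D$ by a scalar $c\neq0$. By (C) it acts on $\bp^HD$ by $-c$. This contradicts $D\subset\bp^HD$.
\end{proof}

\noindent{\bf 3.2.} Fix $m\in\bN$, and let $\lambda$ be the character of $L\cong GL_1(2,\bC)$ with weight $m\alpha_1$, a power of the determinant. It is dominant, and $m=0$ gives $A_\bq(\lambda)=A_\bq$. For $H=H_1$ or $H_1'$ put $\lambda_H=\lambda\otimes\wedge^{\rm top}(\bu\cap\bs)$ and
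\[
B_H=\bigoplus_\gamma A_{\bq^H}(\lambda_H\otimes\gamma),
\]
where $\gamma$ runs over the characters of $L^H$ in $S(\bu\cap\bs)$. These are the $\mu_1^n$, respectively the $\chi_1^{n_1}\otimes\chi_2^{n_2}$, and each occurs once. The weight of $\lambda_H\otimes\gamma$ is
\begin{equation}\label{eq:par}
(m+n+1)\alpha_1,\qquad\text{respectively}\qquad(m+n_1+n_2+2)\alpha_1+(n_1-n_2)\alpha_2 .
\end{equation}
By {\bf 2.2} all these characters are dominant.

\begin{corollary}\label{cor:K}
For $H=H_1$ and $H=H_1'$, the $K^H$-modules $A_\bq(\lambda)$ and $B_H$ are isomorphic.
\end{corollary}

\begin{proof}
The only positive root of $K^H$ is $\alpha_1$, so a $K^H$-module is determined by the action of $T$ on its $(\bu\cap\bk)$-invariants. By \eqref{eq:split},
\[
\bC_{\lambda+2\rho(\bu\cap\bp)}\otimes S(\bu\cap\bp)\cong
\bigoplus_\gamma\bC_{\lambda_H+\gamma+2\rho(\bu^H\cap\bp)}\otimes S(\bu^H\cap\bp)
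\]
as $T$-modules. By \eqref{eq:inv} the two sides are the invariants in $A_\bq(\lambda)$ and in $B_H$.
\end{proof}

\section{Modules determined by their restriction to $K\cap H$}\label{sec:rigid}

\begin{lemma}\label{lem:sym}
Let $X$ be an $(\bh,K^H)$-module and $a>0$. Let $D\subset X[a]$ be a $K^H$-submodule with $\bp^HD\subset X[a+1]$. Then $Z=U(\bh)D$ satisfies $Z[a]=D$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the span of the vectors $Y_1\cdots Y_jv$ with $0\le j\le n$, $Y_i\in\bp^H$ and $v\in D$. The $Z_n$ are $K^H$-stable, their union is $Z$, and $Z_0=D$. It suffices to show that $Z_n/Z_{n-1}$ has only the spin $a+n$ for $n\geq1$.

Recall that $(\bC^2)^{\otimes r}$ is the sum of $S^r(\bC^2)$ and of modules of smaller spin. So a $\bk_1$-map defined on $(\bC^2)^{\otimes r}$ is symmetric in its $r$ arguments if and only if its image has only the spin $r/2$.

Choose $\bk_1$-maps $P_1,\dots,P_n\colon S^2(\bC^2)\to\bp^H$ and $d\colon S^{2a}(\bC^2)\to D$. Define a $\bk_1$-map $\Phi\colon(\bC^2)^{\otimes(2n+2a)}\to Z_n/Z_{n-1}$ by
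\[
\Phi(\xi_1,\dots,\xi_{2n},\eta_1,\dots,\eta_{2a})
=P_1(\xi_1\xi_2)\cdots P_n(\xi_{2n-1}\xi_{2n})\,d(\eta_1\cdots\eta_{2a}).
\]
The images of all such maps span $Z_n/Z_{n-1}$, so we must show that $\Phi$ is symmetric.

Since $\bp^HD$ has spin $a+1$, the vector $P_i(\xi\xi')\,d(\eta_1\cdots\eta_{2a})$ is symmetric in its $2a+2$ arguments. Since $[\bp^H,\bp^H]\subset\bk^H$, the factors $P_i$ in $\Phi$ commute modulo $Z_{n-1}$, and any one of them may be placed next to $d$. Therefore $\Phi$ is unchanged when $\eta_1$, which exists because $a>0$, is exchanged with any other argument. These transpositions generate the symmetric group.
\end{proof}

In a unitary module the spaces $X[b]$ are mutually orthogonal. If they are finite dimensional, then $X=V\oplus V^\perp$ for every submodule $V$, and $V^\perp$ is again a submodule.

\begin{proposition}\label{prop:rigid}
Let $X$ and $X'$ be unitary alternating $(\bh,K^H)$-modules that are isomorphic as $K^H$-modules. Assume that $X[0]=0$ and that each $X[b]$ is finite dimensional. Then $X$ and $X'$ are isomorphic as $(\bh,K^H)$-modules.
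\end{proposition}

\begin{proof}
We may assume $X\ne0$. Let $a>0$ be its least spin, and let $D\subset X\oplus X'$ be the graph of a $K^H$-isomorphism $X[a]\to X'[a]$. The module $X\oplus X'$ is alternating and has no spin $a-1$, so $\bp^HD$ has spin $a+1$. By Lemma~\ref{lem:sym}, $Z=U(\bh)D$ satisfies $Z[a]=D$.

As $D\cap X=0$, the submodule $Z\cap X$ has no spin $a$ and is orthogonal to $D$. Its orthogonal complement is thus a submodule containing $D$, hence containing $Z$. So $Z\cap X=0$, and likewise $Z\cap X'=0$. This means that $Z$ is the graph of an isomorphism from $V=U(\bh)X[a]$ onto $V'=U(\bh)X'[a]$.

The multiplicities are finite, so $V^\perp\subset X$ and $V'^\perp\subset X'$ are again isomorphic $K^H$-modules. They satisfy all the hypotheses, and their spins are at least $a+\frac12$. Repeating the argument, we exhaust $X$ and $X'$ by direct sums of pairwise isomorphic submodules.
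\end{proof}

\section{The restriction of $A_\bq$ to $H_1$ and to $H_1'$}\label{sec:main}

We keep the notation of {\bf 3.2}. For $m=0$ the following are Theorems 4.3 and 5.2 of \cite{OS}. Both hold for the Harish-Chandra modules and, with Hilbert direct sums, for the unitary representations.

\begin{theorem}\label{thm:sp}
On the symplectic group $H_1$,
\[
A_\bq(\lambda)|_{H_1}\cong\bigoplus_{n=0}^\infty A_{\bq\cap\bh_1}(\lambda_{H_1}\otimes\mu_1^n).
\]
The summands are irreducible and pairwise inequivalent. Their minimal $K^{H_1}$-types have highest weights $(m+3+n)(e_1+e_2)$.
\end{theorem}

\begin{theorem}\label{thm:gl}
On the group $H_1'$,
\[
A_\bq(\lambda)|_{H_1'}\cong\bigoplus_{n_1,n_2=0}^\infty A_{\bq\cap\bh_1'}(\lambda_{H_1'}\otimes\chi_1^{n_1}\otimes\chi_2^{n_2}).
\]
The summands are irreducible and pairwise inequivalent. Their minimal $K^{H_1'}$-types have highest weights $(m+3+2n_1)e_1+(m+3+2n_2)e_2$.
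\end{theorem}

\begin{proof}[Proof of both theorems]
Let $H=H_1$ or $H_1'$. The $(\bh,K^H)$-modules $A_\bq(\lambda)$ and $B_H$ are unitary by (A), alternating by Lemma~\ref{lem:alt}, and isomorphic over $K^H$ by Corollary~\ref{cor:K}. By Lemma~\ref{lem:types} the spin spaces of $A_\bq(\lambda)$ are finite dimensional, and the spin $0$ does not occur. Proposition~\ref{prop:rigid} gives $A_\bq(\lambda)\cong B_H$.

The summands are irreducible by (A). By Lemma~\ref{lem:types} the highest weights of their minimal $K^H$-types are obtained by adding $2\alpha_1$, respectively $\alpha_1$, to \eqref{eq:par}. These are the stated weights. They are distinct, so the summands are inequivalent and hence mutually orthogonal in $A_\bq(\lambda)$.

The passage to Hilbert spaces is the usual one. Let $\pi$ be the unitary representation of $G$ on the completion of $A_\bq(\lambda)$, and let $V$ be one of the summands. The $K$-finite vectors of $\pi$ are analytic. For $v\in V$ and $v'\perp V$, the function $h\mapsto\langle\pi(h)v,v'\rangle$ on the connected group $H$ is therefore analytic. All its derivatives vanish at the identity, so it is zero. Thus the closure of $V$ is $H$-invariant. Its space of $K^H$-finite vectors is $V$, since each $V[b]$ is finite dimensional. These closures are orthogonal and span a dense subspace.
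\end{proof}

\noindent{\bf Remark.} Three points may help in comparing with \cite{OS}.
\begin{enumerate}
\item In Section 4.2 of that paper the matrix $Q_1=r_\qi$ is replaced by $r_\qj$. The two are conjugate under $L\cap K$, so the statements are unaffected.
\item The $K$-types of $A_\bq$ are listed in Section 3.1 there as $(3+m_1)(e_1+e_2)+2m_2e_1$. By Lemma~\ref{lem:types} only even $m_1$ occur, in agreement with \cite[Section 2]{Ko21}.
\item The minimal types for $H_1'$ are written there as $(3+m_1+m_2+i,\,3+m_1+m_2-i)$. Those that occur are given by $m_1=0$, $m_2=n_1+n_2$ and $i=n_1-n_2$.
\end{enumerate}

\end{document}
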